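\documentclass[12pt]{amsart}
\usepackage{amssymb}

\title[Boundedness of heights of motives]
{On the boundedness of heights of motives in an isogeny class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand\fM{\mathfrak M}
\newcommand\fN{\mathfrak N}
\newcommand\fQ{\mathfrak Q}
\newcommand\fS{\mathfrak S}
\newcommand\bA{\mathbf A}
\newcommand\bC{\mathbb C}
\newcommand\bQ{\mathbb Q}
\newcommand\bZ{\mathbb Z}
\newcommand\ab{\mathrm{ab}}
\newcommand\dR{\mathrm{dR}}

\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Deg}{Deg}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rec}{rec}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

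\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We give a short proof of Koshikawa's theorem that the height takes finitely many values on the isogeny class of a semistable pure motive over a number field.
The proof treats small, large and ramified primes in the same way, and it gives an explicit uniform bound.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

One step in Faltings' proof of the Mordell conjecture \cite{Fal} is to control the change of the height of an abelian variety under isogenies.
Raynaud \cite{Ray}, using refinements due to Parshin and Zarhin, made this step effective.
Kato \cite{Kat} defined a height for pure motives with integral coefficients, and showed that it is constant along certain towers of isogenies in the Fontaine--Laffaille range.
Koshikawa modified the definition by means of Kisin modules, and proved the following for the resulting height $h$.

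\begin{thm}[{\cite[Theorem 1.1]{Kos}}]\label{main}
Let $M$ be a pure $\bZ$-motive over a number field $F$ which is semistable at every finite place.
Then $h$ takes only finitely many values on the isogeny class of $M$.
\end{thm}

This paper gives a simpler proof of the theorem and of its effective form.
To state the latter, put $g=[F:\bQ]$, and let $n$ and $w$ be the rank and the weight of $M$.
We call $M$ \emph{normalized} if the jumps of its Hodge filtration lie in $[0,w]$.
We call a prime $\ell$ \emph{admissible} if, for every place $\lambda\mid\ell$,
\begin{itemize}
\item the $p$-adic realization $M_p$ is unramified at $\lambda$ for all $p\neq\ell$, and
\item the characteristic polynomial of the geometric Frobenius at $\lambda$ on $M_p$ lies in $\bZ[X]$, is independent of $p\neq \ell$, and has all its complex roots of absolute value $(\#O_F/\lambda)^{w/2}$.
\end{itemize}
After a Tate twist, which does not affect differences of heights, $M$ is normalized and almost all primes are admissible.

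\begin{thm}\label{effective}
Let $M$ be as in Theorem \ref{main} and normalized, and let $\ell\neq\ell'$ be admissible primes.
There is an explicit positive integer $\Delta$ with
\[
\log\Delta\leq 4\,(2g)!\,2^{gn}(gnw)^4\log(\ell\ell')
\]
such that $\exp\bigl(2g(h(M)-h(M'))\bigr)$ is a quotient of two divisors of $\Delta$ for every $M'$ isogenous to $M$.
In particular, $\lvert h(M)-h(M')\rvert\leq\frac{1}{2g}\log\Delta$, and $h(M')$ takes at most $\Delta^2$ values.
\end{thm}

This is an explicit version of \cite[Theorem 9.8]{Kos}, in terms of the parameters which enter its proof.
That proof also begins by normalizing $M$ and choosing two admissible primes \cite[\S8.3, Remark 9.7]{Kos}; the statement there records the choice through a finite set of excluded primes.
We do not address the suggestion in \cite[Remark 9.9]{Kos} that the dependence on these primes could be removed.

As far as we know, the only earlier proof is Koshikawa's.
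(Lin's conditional extension to isogenies over $\overline\bQ$ \cite{Lin} uses his theorem as an input.)
It establishes a rigidity theorem for torsion Kisin modules, and uses it to factor an isogeny into good isogenies and isogenies of bounded degree.
It also computes determinants in three ways: by an Eisenstein criterion modulo high powers of $p$, by Fontaine--Laffaille theory, and by tame characters modulo $p$.
We replace all of this by two observations.

The first is that rigidity is not needed.
Cut a $p$-isogeny $T'\subset T$ into steps by the lattices $T'+p^iT$.
Each step has a rank and a degree, which determine its effect on the height and take boundedly many values.
The steps with a given rank and degree are consecutive, and together they form a Kisin module which is free modulo $p^m$, where $m$ is their number.
So it is enough to bound $m$ when these steps change the height.

The second is a congruence.
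Let $E$ be the Eisenstein polynomial of the local field and $e$ its degree.
Then the \emph{$e$-th power} of the determinant of Frobenius on such a module is a unit times a power of $E$ modulo $p^{\lceil m/(ew)\rceil}$.
This follows in a few lines from the fact that the roots of $E$ are conjugate, and it holds for all $p$, $e$ and $m\geq1$.
Artin reciprocity then shows that $m$ is at most a constant times the $p$-adic valuation of a fixed nonzero integer.
This one inequality bounds the contribution of each $p$ and shows that almost all $p$ contribute nothing.

The other ideas are taken from earlier work.
Comparing a determinant character with the Weil conjectures through class field theory is the method of \cite{Fal,Ray,Kos}.
Passing to a fixed power of such a character is a familiar device; see \cite{LV} and the references there.
The isogeny formula is \cite[Proposition 8.1]{Kos}, of which we give a direct proof.
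The monotonicity of the degree is a basic property in the Harder--Narasimhan theories of \cite{Far,LWE}.
Deducing freeness from the stabilization of successive layers goes back to Tate \cite{Tat}, and appears for Kisin modules in \cite[Lemma 4.2.4]{Liu} and \cite[\S7.4]{Kos}.

From \cite{Kos} we use only the definition of the height.
The results quoted without proof are Kisin's construction, on which that definition rests, class field theory, and the Weil conjectures.
Section 2 contains the isogeny formula, Section 3 the local computation of determinants, and Section 4 the proofs of the theorems.

\subsection*{Notation and Conventions}
For a finite place $v$ of $F$, we write $I_v$, $\Frob_v$, $e_v$ and $f_v$ for the inertia group, a geometric Frobenius, and the absolute ramification index and residue degree.
The valuation $\ord_p$ on $\overline\bQ_p$ satisfies $\ord_p(p)=1$, and $\varepsilon$ is the $p$-adic cyclotomic character.

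Local reciprocity maps $\rec$ send uniformizers to geometric Frobenius elements.
Thus $\varepsilon(\rec_K(a))=N_{K/\bQ_p}(a)$ for a unit $a$ of a finite extension $K$ of $\bQ_p$.

If a homomorphism $Y'\to Y$ has finite kernel and cokernel, we put $[Y:Y']=\#\coker/\#\ker$.
This index is multiplicative in compositions and in short exact sequences.

\section{Heights and Isogenies}
We recall the definition of the height and compute its change under an isogeny.

\subsection{Kisin modules}\label{local}
Let $K/\bQ_p$ be a finite extension with ramification index $e$, residue field $k$ of order $p^f$, absolute Galois group $G_K$ and inertia group $I_K$.
Put $W=W(k)$.
Choose a uniformizer $\pi_0$, with minimal polynomial $E\in W[u]$, and elements $\pi_j\in \overline K$ with $\pi_{j+1}^p=\pi_j$.
Put $K_j=K(\pi_j)$, $K_\infty=\bigcup_j K_j$ and $G_\infty=\Gal(\overline K/K_\infty)$.

The ring $\fS=W[[u]]$ has a Frobenius $\varphi$ with $\varphi(u)=u^p$.
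Let $\bA=W(\bC_p^\flat)$.
Sending $u$ to the Teichm\"uller lift of $(\pi_j)_j$ embeds $W(\overline k)[[u]]$ in $\bA$, compatibly with $\varphi$, and the image is fixed by $G_\infty\cap I_K$.
The ring $\bA/p$ is a field containing $k((u))$, and $(\bA/p^s)^{\varphi=1}=\bZ/p^s$.

Let $V$ be a semistable representation of $G_K$ such that the jumps of $D_{\dR}(V)=(B_{\dR}\otimes V)^{G_K}$ lie in $[0,w]$.
All lattices in $V$ are assumed to be $G_K$-stable.

\begin{thm}[Kisin]\label{Kisin}
There is a $\bZ_p$-linear functor $T\mapsto\fM=\fM(T)$ from lattices in $V$ to finite free $\fS$-modules with a semilinear endomorphism $\varphi$, with the following properties.
\begin{enumerate}
\item The linearization $\varphi^*\fM\to\fM$ is injective, and its image $\fN$ contains $E^w\fM$.
\item There is a natural isomorphism $\bA\otimes_\fS\fM\cong\bA\otimes_{\bZ_p}T$ compatible with $\varphi$ and $G_\infty$. Here $G_\infty$ acts trivially on $\fM$, and $\varphi$ acts trivially on $T$.
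\item The $O_K$-module $\Lambda(T)=\fN/E\fN$ is naturally a lattice in $D_{\dR}(V)$, and the image $\Fil^r\Lambda(T)$ of $\fN\cap E^r\fM$ spans $\Fil^rD_{\dR}(V)$.
\end{enumerate}
For $T=\bZ_p(-1)$, the map $\varphi$ multiplies a basis of $\fM$ by a unit times $E$.
\end{thm}

See \cite[\S\S1.2, 1.3, 2.1]{Kis}, in particular 2.1.12 and 2.1.15, and \cite[Example 2.3.5]{Liu} for the last assertion.
These references and \cite{Kos} use contravariant functors, so our $\fM(T)$ is their module for $T^\vee$.

Let $T'\subset T$ be lattices with $p^mT\subset T'$.
The inclusion and the map $p^m\colon T\to T'$ compose to $p^m$ in either order.
Hence $\fM(T')\to\fM(T)$ and $\Fil^r\Lambda(T')\to\Fil^r\Lambda(T)$ are injective, with cokernels killed by $p^m$.
Put
\[
\fQ=\fQ(T,T')=\fM(T)/\fM(T'),\qquad
\Deg(T,T')=\#\coker(\varphi^*\fQ\to\fQ).
\]
The last cokernel is killed by $E^w$.
The module $\fQ$ has no $u$-torsion, because the free module $\fM(T')$ equals $\fM(T')[1/p]\cap\fM(T')[1/u]$.
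Theorem \ref{Kisin}(2) gives a natural equivariant isomorphism
\begin{equation}\label{comparison}
\bA\otimes_\fS\fQ\cong\bA\otimes_{\bZ_p}T/T'.
\end{equation}

\begin{lem}\label{degree}
We have $\Deg(T,T')=\prod_r[\gr^r\Lambda(T):\gr^r\Lambda(T')]^r$.
\end{lem}

\begin{proof}
Filter $C(T)=\fM/\fN$ by the kernels $C_r(T)$ of $E^r$, so that $C_0(T)=0$ and $C_w(T)=C(T)$.
For $r\geq1$, the map $x\mapsto E^rx \bmod E\fN$ from $C_r(T)$ to $\Lambda(T)$ has image $\Fil^r\Lambda(T)$ and kernel $C_{r-1}(T)$.
So $C(T')\to C(T)$ is injective on graded pieces, and its cokernel has order
\[
\prod_{r\geq1}[\Fil^r\Lambda(T):\Fil^r\Lambda(T')]=\prod_r[\gr^r\Lambda(T):\gr^r\Lambda(T')]^r.
\]
This cokernel is $\fM/(\fN+\fM(T'))=\coker(\varphi^*\fQ\to\fQ)$.
\end{proof}

\subsection{The height}
A pure $\bZ$-motive $M=(M_\bQ,T)$ consists of a pure Grothendieck motive $M_\bQ$ over $F$ and a Galois stable $\hat\bZ$-lattice $T=\prod_pT_p$ in its adelic realization.
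It is semistable at $v$ if $I_v$ acts unipotently on $M_p$ whenever $v\nmid p$, and $M_p$ is semistable at $v$ when $v\mid p$.
We assume this for all finite $v$.
The motives isogenous to $M$ are, up to isomorphism, the $M'=(M_\bQ,T')$.
Scaling $T'$ does not change the isomorphism class of $M'$, so we always assume $T'\subset T$.

If $M$ is normalized and $v\mid p$, we apply Subsection \ref{local} to $K=F_v$ and $T_p$, and add a subscript $v$ to the notation.
The filtered lattices $\Lambda_v(T)$ are defined for general $M$ by the rule that twisting by $\bZ(-1)$ keeps the lattice and raises the jumps by one.

The height is defined as follows \cite[\S4.2]{Kos}; see Remark \ref{PD} for a variant.
Let $L$ be the invertible $O_F$-module in $\bigotimes_r(\det\gr^rM_{\dR})^{\otimes r}$ whose completions are $\bigotimes_r\det(\gr^r\Lambda_v(T)/\text{torsion})^{\otimes r}$.
For $\tau\colon F\to\bC$, let $T_\tau$ be the Betti lattice determined by $T$.
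The Hodge decomposition identifies $L_\tau\otimes\overline{L_\tau}$ with $\bC\otimes(\det T_\tau)^{\otimes w}$.
If $x\otimes\overline x$ is $z$ times a generator of $(\det T_\tau)^{\otimes w}$, put $\lvert x\rvert_\tau=(2\pi)^{-nw^2/4}\lvert z\rvert^{1/2}$.
Then, for any nonzero $x\in L$,
\[
\exp(g\,h(M))=\#(L/O_Fx)\cdot\prod_{v,r}\bigl(\#(\gr^r\Lambda_v(T))_{\mathrm{tor}}\bigr)^r\cdot\prod_\tau\lvert x\rvert_\tau^{-1}.
\]

\begin{prop}\label{formula}
The number $R=\exp\bigl(2g(h(M)-h(M'))\bigr)$ is unchanged by a simultaneous Tate twist of $M$ and $M'$.
If $M$ is normalized, then
\[
R=[T:T']^{-gw}\prod_v\Deg_v(T,T')^2.
\]
\end{prop}

\begin{proof}
Replacing $T$ by $T'$ multiplies each of the $g$ metrics by $[T:T']^{-w/2}$.
The index of a map is the product of the indices on torsion parts and on free quotients.
So the definition gives, for any $M$,
\[
R=[T:T']^{-gw}\prod_{v,r}[\gr^r\Lambda_v(T):\gr^r\Lambda_v(T')]^{2r},
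\]
and the formula follows from Lemma \ref{degree}.

Twisting by $\bZ(-1)$ multiplies the right side by the square of
\[
[T:T']^{-g}\prod_v[\Lambda_v(T):\Lambda_v(T')].
\]
To see that this is $1$, we may assume that $M$ is normalized.
For $v\mid p$, the determinant of $\fM_v(T')\to\fM_v(T)$ divides a power of the prime element $p$.
It is therefore a unit times a power of $p$, and this power is $[T_p:T'_p]$ by Theorem \ref{Kisin}(2).
Hence $[\Lambda_v(T):\Lambda_v(T')]=[T_p:T'_p]^{e_vf_v}$, and we conclude by $\sum_{v\mid p}e_vf_v=g$.
\end{proof}

\section{Determinants}
We return to the local setting of Subsection \ref{local} and compute a power of the determinant of $T/T'$ on inertia.
Throughout this section, $m$ and $N$ are positive integers with $N\geq ew$, and $s=\lceil m/N\rceil$.

\subsection{A congruence}

\begin{lem}\label{congruence}
Let $\Phi$ and $\Psi$ be square matrices over $\fS$ with $\Phi\Psi\equiv E^w\pmod{p^m}$, and let $\delta=\ord_u(\det\Phi\bmod p)$.
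Then $(\det\Phi)^e$ is congruent modulo $p^s$ to a unit of $\fS$ times $E^\delta$.
\end{lem}

\begin{proof}
Since $E\equiv u^e\pmod p$, the number $\delta$ is finite.
By Weierstrass preparation, $\det\Phi$ is a unit times a distinguished polynomial $P\in W[u]$ of degree $\delta$.

Let $\alpha$ be a root of $P$.
Choose a row vector $\xi$ over $O_{\overline K}$, with one entry a unit, such that $\xi\Phi(\alpha)=0$.
Then $E(\alpha)^w\xi\equiv0\pmod{p^m}$, so $\ord_p(E(\alpha)^w)\geq m$.
Now $E(\alpha)^w$ is a product of $ew\leq N$ differences between $\alpha$ and roots of $E$.
Thus $\alpha$ is congruent to a root of $E$ modulo the ideal $J=\{x\in O_{\overline K}\mid\ord_px\geq m/N\}$.

The roots of $E$ map onto a single orbit of $\Gal(\overline K/W[1/p])$ in $O_{\overline K}/J$.
The roots of $P^e$ and of $E^\delta$ give two Galois invariant multisets of size $e\delta$ supported on this orbit.
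Each has constant multiplicity, so they are equal.
Hence the coefficients of $P^e-E^\delta$ lie in $J\cap W=p^sW$.
\end{proof}

\subsection{The Galois action}
Kisin modules describe only the action of $G_\infty$, and a nontrivial character of $G_K$ can vanish on $G_\infty$ when $\mu_p\subset K$.
The following exercise in Kummer theory bounds the loss.

\begin{lem}\label{Kummer}
The image of $G_\infty$ in $G_K^{\ab}$ has index at most $2e$.
\end{lem}

\begin{proof}
First, every $p$-power root of unity in $K_\infty$ lies in $K$.
Otherwise $K_{j+1}=K_j(\zeta)$ for some $j$ and some root of unity $\zeta$ with $\zeta^p\in K_j$.
This extension of degree $p$ is Galois, so it contains all roots of $X^p-\pi_j$, and hence $\mu_p$.
As $[K_j(\mu_p):K_j]<p$, we get $\mu_p\subset K_j$.
Kummer theory now gives $\pi_j\in\zeta^{p\bZ}(K_j^\times)^p$, which is impossible for a uniformizer.
So the $p$-power roots of unity in $K_\infty$ form a group $\mu_{p^c}\subset K$, and $p^c\leq2[\bQ_p(\mu_{p^c}):\bQ_p]\leq2e$.

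Let $K'\subset K_j$ be abelian over $K$.
Since $K_j/K$ is totally ramified, $y=N_{K_j/K'}(\pi_j)$ is a uniformizer of $K'$ and $K'=K(y)$.
As $y$ is a product of conjugates of $\pi_j$, we have $y^{p^j}\in K$.
So $\sigma\mapsto\sigma(y)/y$ maps $\Gal(K'/K)$ injectively to $\mu_{p^c}$.
Therefore $[K_\infty\cap K^{\ab}:K]\leq2e$.
\end{proof}

\begin{prop}\label{determinant}
Let $T'\subset T$ be lattices such that $T/T'$ is free over $\bZ/p^m$ and $\fQ=\fQ(T,T')$ is free over $\fS/p^m$.
Let $\chi\colon G_K\to(\bZ/p^m)^\times$ be the determinant of $T/T'$, and let $\delta$ be the $u$-adic order of the determinant of $\varphi$ on $\fQ/p\fQ$.
If $b$ is a multiple of $(2e)!$, then
\[
\chi(\rec_K(a))^b\equiv a^{-bf\delta}\pmod{p^s}\qquad\text{for all }a\in\bZ_p^\times.
\]
\end{prop}

\begin{proof}
Lift the matrix of $\varphi$ on $\fQ$ to a matrix $\Phi$ over $\fS$.
Since $E^w$ kills the cokernel of $\varphi^*\fQ\to\fQ$, Lemma \ref{congruence} applies to $\Phi$.
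Taking determinants in \eqref{comparison}, and applying Theorem \ref{Kisin} to $\bZ_p(-1)$, we obtain units $y$ and $y_0$ of $\bA/p^s$ such that, for $\sigma\in G_\infty$,
\begin{align*}
\varphi(y)&=(\det\Phi)\,y, & \sigma(y)&=\chi(\sigma)^{-1}y,\\
\varphi(y_0)&\in\fS^\times E\,y_0, & \sigma(y_0)&=\varepsilon(\sigma)\,y_0.
\end{align*}
By Lemma \ref{congruence}, $z=y^ey_0^{-\delta}$ satisfies $\varphi(z)=\gamma z$ for some $\gamma\in\fS^\times$.

This equation also has a solution $z_0\in W(\overline k)[[u]]^\times$.
Namely, choose $c\in W(\overline k)^\times$ with $\varphi(c)=\gamma(0)c$, and take $z_0=c\prod_{j\geq0}\varphi^j(\gamma(0)/\gamma)$.
Then $z/z_0\in(\bA/p^s)^{\varphi=1}=\bZ/p^s$, so $G_\infty\cap I_K$ fixes $z$.
In other words,
\[
\chi^e\equiv\varepsilon^{-\delta}\pmod{p^s}\qquad\text{on }G_\infty\cap I_K.
\]

Let $q\leq2e$ be the index in Lemma \ref{Kummer}.
Then $\rec_K(a^q)$ is the image of some $\sigma\in G_\infty$, and $\sigma\in I_K$ because $a$ is a unit.
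As $\varepsilon(\sigma)=a^{qef}$, we get the assertion with $eq$ in place of $b$.
Finally, $eq$ divides $(2e)!$: use the factors $e$ and $q$ if $q\neq e$, and the factors $e$ and $2e$ if $q=e$.
\end{proof}

\section{Boundedness}
We now prove the theorems of the introduction.
Until the proof of Theorem \ref{main}, $M=(M_\bQ,T)$ is normalized and $M'=(M_\bQ,T')$ with $T'\subset T$.
Put
\[
N=\max\{n,gw\},\qquad b=(2g)!.
\]

\subsection{Steps and their types}
Fix a prime $p$.
The Galois stable lattices $U_i=T'_p+p^iT_p$, for $i\geq0$, decrease from $T_p$ to $T'_p$, and $pU_i\subset U_{i+1}$.
Define $t_i$ by $[U_i:U_{i+1}]=p^{t_i}$.

For $v\mid p$, the module $\fQ_{v,i}=\fQ_v(U_i,U_{i+1})$ is killed by $p$ and has no $u$-torsion.
So it is free over $k_v[[u]]$, and its rank is $t_i$ by \eqref{comparison}.
Let $\delta_{v,i}$ be the $u$-adic order of the determinant of $\varphi$ on it.
The cokernel of the linearization of $\varphi$ has length $\delta_{v,i}$ and is killed by $u^{e_vw}$.
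Hence $d_i=\sum_{v\mid p}f_v\delta_{v,i}$ satisfies
\[
\prod_{v\mid p}\Deg_v(U_i,U_{i+1})=p^{d_i},\qquad 0\leq d_i\leq gwt_i.
\]
We call $(t_i,d_i)$ the \emph{type} of the $i$-th step.
By Lemma \ref{degree}, $\Deg_v$ is multiplicative along chains of lattices.
So the rational number $R$ of Proposition \ref{formula} satisfies
\begin{equation}\label{sum}
\ord_pR=\sum_{i\geq0}(2d_i-gwt_i).
\end{equation}

\begin{lem}\label{free}
Suppose that exactly $m\geq1$ steps have type $(t,d)$, where $t\geq1$.
Then their indices form an interval $a\leq i<a+m$, and $U_a/U_{a+m}$ is free of rank $t$ over $\bZ/p^m$.
For every $v\mid p$, the module $\fQ_v(U_a,U_{a+m})$ is free over $\fS_v/p^m$, and its reduction modulo $p$ is $\fQ_{v,a}$.
\end{lem}

\begin{proof}
Multiplication by $p$ maps $U_i/U_{i+1}$ onto $U_{i+1}/U_{i+2}$, so $t_i\geq t_{i+1}$.
Suppose $t_i=t_{i+1}$.
Then this map is bijective, and by \eqref{comparison} the map $p\colon\fQ_{v,i}\to\fQ_{v,i+1}$ has a nonzero determinant $\beta_v\in k_v[[u]]$.
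Since it commutes with $\varphi$, we have
\[
\delta_{v,i}-\delta_{v,i+1}=(p-1)\ord_u\beta_v\geq0.
\]
Thus the types are lexicographically nonincreasing, which proves the first assertion.
Moreover, if two consecutive steps have the same type, then $p\colon\fQ_{v,i}\to\fQ_{v,i+1}$ is bijective for all $v\mid p$.

Lift a basis of $\fQ_{v,a}$ to $x_1,\dots,x_t\in\fM_v(U_a)$.
For $0\leq j<m$, the elements $p^jx_1,\dots,p^jx_t$ give a basis of $\fQ_{v,a+j}$.
So the resulting map $(\fS_v/p^m)^t\to\fQ_v(U_a,U_{a+m})$ is bijective on graded pieces, for the $p$-adic filtration on the source and the filtration by the $\fM_v(U_{a+j})$ on the target.
It is therefore an isomorphism.
The same argument applies to $U_a/U_{a+m}$.
\end{proof}

\subsection{Counting the steps of one type}
Let $\ell\neq p$ be admissible.
For $1\leq t\leq n$, let $P_{\ell,t}(X)$ be the characteristic polynomial of
\[
\Theta=\bigotimes_{\lambda\mid\ell}\Frob_\lambda^{be_\lambda}\qquad\text{on}\qquad\bigotimes_{\lambda\mid\ell}\bigwedge\nolimits^tM_p.
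\]
This is a variant of the polynomial in \cite[\S8.3]{Kos}.
By admissibility, it lies in $\bZ[X]$, it is independent of $p$, and its complex roots have absolute value $\ell^{bgwt/2}$.
In particular, $P_{\ell,t}(\ell^{bd})$ is a nonzero integer for every integer $d\geq0$ with $2d\neq gwt$.

\begin{prop}\label{count}
If $t\geq1$ and $2d\neq gwt$, then the number $m$ of steps of type $(t,d)$ satisfies
\[
m\leq N\ord_pP_{\ell,t}(\ell^{bd}).
\]
\end{prop}

\begin{proof}
We may assume $m\geq1$.
Let $Q=U_a/U_{a+m}$ be as in Lemma \ref{free}, let $\chi\colon G_F\to(\bZ/p^m)^\times$ be its determinant, and put $s=\lceil m/N\rceil$.
Artin reciprocity for the principal idele $\ell$ gives
\[
\prod_v\chi(\rec_v(\ell))^b=1.
\]
The archimedean factors are trivial, since $\ell>0$.

If $v\nmid p\ell$ is finite, then $\rec_v(\ell)$ comes from some $\sigma\in I_v$, and $(\sigma-1)^n=0$ on $M_p$.
Lift the matrix of $\sigma$ on $Q$ to a matrix $B$ over $\bZ_p$.
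Applying $(B-1)^n\equiv0\pmod{p^m}$ to an integral eigenvector with a unit entry, we see that each eigenvalue $\alpha$ of $B$ satisfies $\ord_p(\alpha-1)\geq m/n$.
So $\chi(\sigma)\equiv\det B\equiv1\pmod{p^s}$.

The factors at $v\mid p$ have product $\ell^{-bd}$ modulo $p^s$, by Lemma \ref{free} and Proposition \ref{determinant}.
It follows that
\[
\theta:=\prod_{\lambda\mid\ell}\chi(\Frob_\lambda)^{be_\lambda}=\prod_{\lambda\mid\ell}\chi(\rec_\lambda(\ell))^b\equiv\ell^{bd}\pmod{p^s}.
\]
The operator $\Theta$ preserves the lattice $\bigotimes_\lambda\bigwedge^tU_a$, and acts by $\theta$ on its quotient $\bigotimes_\lambda\bigwedge^tQ\cong\bZ/p^m$.
By the Cayley--Hamilton theorem, $P_{\ell,t}(\theta)=0$ in $\bZ/p^m$.
Hence $\ord_pP_{\ell,t}(\ell^{bd})\geq s\geq m/N$.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{effective}]
Define
\[
\Delta_\ell=\prod_{t=1}^n\ \prod_{\substack{0\leq d\leq gwt\\ 2d\neq gwt}}\bigl\lvert P_{\ell,t}(\ell^{bd})\bigr\rvert^{N\lvert2d-gwt\rvert},
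\qquad\Delta=\Delta_\ell\Delta_{\ell'}.
\]
These positive integers do not depend on $M'$.
By \eqref{sum} and Proposition \ref{count}, $\lvert\ord_pR\rvert\leq\ord_p\Delta_\ell$ for all $p\neq\ell$.
For $p=\ell$ we use $\ell'$ instead.
So the numerator and the denominator of $R$ divide $\Delta$.

It remains to estimate $\Delta_\ell$, which is $1$ if $w=0$.
If $w\geq1$, then $N\leq gnw$ and $\sum_d\lvert2d-gwt\rvert\leq2(gnw)^2$.
Each linear factor of $P_{\ell,t}$ has absolute value at most $2\ell^{bgnw}\leq\ell^{2bgnw}$ at $\ell^{bd}$, and $\sum_t\deg P_{\ell,t}\leq\sum_t\binom nt^g\leq2^{gn}$.
Thus $\log\Delta_\ell\leq4b\,2^{gn}(gnw)^4\log\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{formula}, we may twist $M$.
So we may assume that its realizations are cut out of $H^w(Y)$ by an idempotent correspondence $\eta$ on a smooth projective variety $Y$ over $F$.
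Then $M$ is normalized.

Let $\ell$ be any prime such that $Y$ has good reduction at all $\lambda\mid\ell$; this excludes finitely many primes.
For $p\neq\ell$, the representation $H^w(Y_{\overline F},\bQ_p)$ is unramified at $\lambda$.
The traces of $\eta\circ\Frob_\lambda^j$ on it, for $j\geq0$, are rational and independent of $p$ \cite[Theorem 2]{KM}.
The eigenvalues of $\Frob_\lambda$ are algebraic integers of absolute value $(\#O_F/\lambda)^{w/2}$ \cite{Del}.
Hence $\ell$ is admissible, and Theorem \ref{effective} applies.
\end{proof}

\begin{rem}\label{PD}
We have used the filtration on $\Lambda(T)$ described in \cite[\S7.1]{Kos} and \cite{Lin}.
In \cite[\S2.6]{Kos} it is described with the completed divided power envelope $S$ of $W[u]\to O_K$, as the image $\Fil^r_S\Lambda$ of
\[
\{x\in S\otimes_\fS\fN\mid x\text{ maps into }\Fil^rS\otimes_\fS\fM\}.
\]
The theorems hold with this description too, whether or not the two agree.

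Indeed, let $1\leq r\leq w+1$.
Then $w!\,S\subset\fS+\Fil^rS$ and $\fS\cap\Fil^rS=E^r\fS$.
For $x$ as above, write $w!\,x=y+z$ with $y\in\fN$ and $z\in\Fil^rS\otimes\fN$.
Then $y\in E^r\fM$, and $z$ maps to zero in $\Lambda$.
So $w!\Fil^r_S\Lambda\subset\Fil^r\Lambda\subset\Fil^r_S\Lambda$, and both filtrations vanish for $r>w$.
Changing the filtration therefore multiplies $\exp(g\,h(M))$ by $\prod_v\prod_{r=1}^w[\Fil^r_S\Lambda_v:\Fil^r\Lambda_v]$, which is a divisor of $(w!)^{gnw}$.
Thus Theorem \ref{effective} holds after multiplying $\Delta$ by $(w!)^{2gnw}$, and Theorem \ref{main} follows by the same twisting argument.
\end{rem}

\begin{thebibliography}{LWE20}

\bibitem[Del74]{Del}
P.~Deligne, \emph{La conjecture de Weil. I}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{43} (1974), 273--307.

\bibitem[Fal83]{Fal}
G.~Faltings, \emph{Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber Zahlk\"orpern}, Invent. Math. \textbf{73} (1983), 349--366.

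\bibitem[Far10]{Far}
L.~Fargues, \emph{La filtration de Harder--Narasimhan des sch\'emas en groupes finis et plats}, J. Reine Angew. Math. \textbf{645} (2010), 1--39.

\bibitem[Kat14]{Kat}
K.~Kato, \emph{Heights of motives}, Proc. Japan Acad. Ser. A Math. Sci. \textbf{90} (2014), 49--53.

\bibitem[KM74]{KM}
N.~M.~Katz and W.~Messing, \emph{Some consequences of the Riemann hypothesis for varieties over finite fields}, Invent. Math. \textbf{23} (1974), 73--77.

\bibitem[Kis06]{Kis}
M.~Kisin, \emph{Crystalline representations and $F$-crystals}, Algebraic geometry and number theory, Progr. Math. \textbf{253}, Birkh\"auser, 2006, 459--496.

\bibitem[Kos15]{Kos}
T.~Koshikawa, \emph{On heights of motives with semistable reduction}, arXiv:1505.01873 (2015).

\bibitem[LV14]{LV}
E.~Larson and D.~Vaintrob, \emph{Determinants of subquotients of Galois representations associated with abelian varieties}, J. Inst. Math. Jussieu \textbf{13} (2014); arXiv:1110.0255.

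\bibitem[LWE20]{LWE}
B.~Levin and C.~Wang-Erickson, \emph{A Harder--Narasimhan theory for Kisin modules}, Algebr. Geom. \textbf{7} (2020); arXiv:1606.00914.

\bibitem[Lin25]{Lin}
A.~Lin, \emph{Finiteness of heights in isogeny classes of motives with semistable reduction}, arXiv:2510.10403 (2025).

\bibitem[Liu07]{Liu}
T.~Liu, \emph{Torsion $p$-adic Galois representations and a conjecture of Fontaine}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{40} (2007), 633--674.

\bibitem[Ray85]{Ray}
M.~Raynaud, \emph{Hauteurs et isog\'enies}, Ast\'erisque \textbf{127} (1985), 199--234.

\bibitem[Tat67]{Tat}
J.~Tate, \emph{$p$-divisible groups}, Proceedings of a Conference on Local Fields (Driebergen, 1966), Springer, 1967, 158--183.

\end{thebibliography}
\end{document}
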